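# On spacetimes without constant mean curvature slices in arbitrary spatial topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spatially closed spacetime satisfying the strong energy condition need not contain a Cauchy surface of constant mean curvature (CMC). The known examples live on special connected sums. We show that in $3+1$ dimensions the phenomenon occurs, stably, on every closed oriented three-manifold, including the sphere. The matter is a wave map to $S^3$ with sufficiently strong coupling. We prove that the degree of this map splits into two separately conserved integers, which obstruct contracting and expanding slices respectively. As a consequence, whole connected components of the constraint space are free of CMC slices. The same invariant yields asymptotically flat spacetimes on $\mathbb R^3$ without maximal slices.

*2020 Mathematics Subject Classification:* 83C05, 53C27, 58J30.

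## 1 Introduction

### 1.1 Constant mean curvature slices

A *cosmological spacetime* is a globally hyperbolic Lorentzian manifold with compact Cauchy surfaces and $\operatorname{ric}(v,v)\ge0$ for timelike $v$. By a *slice* we mean a smooth spacelike Cauchy surface. Much of the theory of the Einstein equations presupposes a CMC slice. Such a slice can trivially be destroyed by cutting pieces out of a spacetime, so the question of its existence is posed for maximal developments of initial data.

Bartnik [Ba] found a dust spacetime without CMC slices by joining an expanding and a contracting torus through a neck. Chruściel, Isenberg and Pollack [CIP] gave vacuum examples on $T^3\#T^3$. Ling and Ohanyan [LO1, LO2] extended both constructions to further connected sums of two non-spherical manifolds. The asymptotically flat spacetimes without maximal slices of Brill [Br] and Witt [Wt] likewise have non-trivial topology.

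This leaves three questions, the last two of which were raised by Dilts and Holst [DH, Sec. 4].

- Are there examples with arbitrary spatial topology, in particular on $S^3$ and $\mathbb R^3$?
- Is there an open set of initial data whose developments have no CMC slice?
- Can such data form connected components of their own?

We answer all three affirmatively for a standard matter model in $3+1$ dimensions, on all closed oriented three-manifolds. Our invariant vanishes in vacuum, and we make no claim about the vacuum versions of these questions.

### 1.2 Wave maps and main result

Regard the unit sphere $S^3$ as $\mathrm{SU}(2)$. The Einstein–wave map system with coupling constant $\kappa>0$ asks for a Lorentzian metric $\bar g$ and a wave map $\varphi$ into $S^3$ with
$$\operatorname{ric}^{\bar g}=\kappa\,\varphi^*g_{S^3}.$$
Its solutions satisfy the strong and the dominant energy condition. Like the vacuum equations, it is a quasilinear wave system in harmonic gauge, and initial data have maximal globally hyperbolic developments (cf. [CB]).

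A slice $M$ with future unit normal $e_0$ carries an *initial data set* $u=(g,k,\varphi,p)$, where $k=\bar g(\bar\nabla e_0,\cdot)$ and $p=\varphi^{-1}d\varphi(e_0)\in\mathfrak{su}(2)$. On $M$ we put $\theta=\varphi^{-1}d\varphi$, $\tau=\operatorname{tr}k$ and
$$\begin{aligned}2\rho&=\operatorname{scal}+\tau^2-|k|^2, & 2\rho_\varphi&=\kappa(|p|^2+|\theta|^2),\\ j&=\operatorname{div}k-d\tau, & j_\varphi&=\kappa\langle p,\theta\rangle .\end{aligned}$$
The constraint equations are $\rho=\rho_\varphi$ and $j=j_\varphi$. More generally, we call $u$ *admissible* if
$$\rho-\rho_\varphi\ge|j-j_\varphi|.$$
This allows any additional matter that satisfies the dominant energy condition, for instance a cosmological constant $\Lambda\ge0$. For closed $M$, let $\mathcal A_d(M)$ be the space of admissible data with $\deg\varphi=d$, in the $C^\infty$-topology.

Data on $M\setminus\{\mathrm{pt}\}$ are called *asymptotically flat* if $|g-\delta|+r|\partial g|+r|k|\to0$ in a fixed chart at infinity. Along a path of such data, this convergence is required to be uniform.

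**Main Theorem.** *Let $\kappa>2$, let $M$ be a closed connected oriented three-manifold, and let $d\in\mathbb Z$.*

1. *Suppose that $d\ne0$ or that $M$ does not fibre over the circle. Then there are locally constant functions $n_\pm\colon\mathcal A_d(M)\to\mathbb Z$ with $n_++n_-=d$ such that*
$$\tau\ge0\ \Rightarrow\ n_-=0,\qquad\qquad \tau\le0\ \Rightarrow\ n_+=0 .$$
2. *In this situation, every pair of integers with sum $d$ occurs as $(n_+,n_-)$ for a solution of the constraint equations.*
3. *For every $M$, an integer $n_-$ is also defined for asymptotically flat admissible data on $M\setminus\{\mathrm{pt}\}$. It is constant along paths and vanishes if $\tau\ge0$. It takes every value on solutions of the constraints for which $\varphi$ has degree $d$ and which, outside a compact set, are time-symmetric Schwarzschild data with constant $\varphi$.*

One may think of $n_+$ and $n_-$ as the parts of the degree carried by the expanding and the contracting regions. The bound $\kappa>2$ is sharp (Example 4.3).

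The proof uses the Dirac–Witten operator [Wi], twisted by the connections $d+t\theta$ for $t\in[0,1]$. The two endpoints are gauge equivalent, so we obtain a loop of operators. For $\kappa>2$, the energy-momentum of the wave map dominates the twisting curvature, whatever the value of $p$. Hence the loop consists of invertible operators, and $n_-$ is the winding number of their regularized determinant.

Several ingredients have precedents. Glöckle [Gl] introduced an index difference for initial data and used it to separate expanding from contracting data. Our winding number is a twisted variant of that invariant, which itself takes values in $KO^{-3}(\mathrm{pt})=0$ on components in dimension three. For $k=0$ and $p=0$, our curvature estimate is that of Llarull [Ll], in the spectral flow form suggested by Gromov and worked out by Li, Su and Wang [LSW]. The borderline case of the energy condition is treated through parallel spinors, as in Ammann and Glöckle [AG]. Our examples have the shape of Bartnik's, with the topology of $\varphi$ in place of the topology of $M$.

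**Corollary 1.1.** *Let $\kappa>2$.*

1. *On every closed connected oriented three-manifold $M$, the space of solutions of the Einstein–wave map constraints contains infinitely many disjoint non-empty open and closed subsets with the following property. In any globally hyperbolic development of their elements, the mean curvature takes both signs on every slice. In particular, there is no CMC slice. If $M$ does not fibre over the circle, for instance if $M=S^3$, one may require $\varphi$ to be null-homotopic.*
2. *There are solutions on $\mathbb R^3$, Schwarzschild outside a compact set and with $\deg\varphi=0$, whose developments contain no maximal slice that is asymptotically parallel to the initial one.*

Here *asymptotically parallel* means that outside a compact set the slice is a graph $t=f(x)$ in the Schwarzschild end, with $|df|+r|\nabla^2f|\to0$.

Section 2 constructs the winding number. Section 3 shows that it is defined for admissible data and computes it in the presence of a neck. Section 4 solves the constraints and proves the results above.

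## 2 A winding number for twisted Dirac operators

### 2.1 The loop of operators

Let $(M,g)$ be a compact oriented Riemannian three-manifold, possibly with boundary, and let $\varphi\colon M\to\mathrm{SU}(2)$ be smooth. Choose a spin structure, and let $S$ be the spinor bundle, of complex rank two. Clifford multiplication is skew-adjoint and satisfies $X\cdot X\cdot=-|X|^2$. We identify vectors with covectors.

On $S\otimes\mathbb C^2$ consider the connections $\nabla^t=\nabla+t\theta$ and their Dirac operators $D_t$, for $t\in[0,1]$. Then
$$D_1=\varphi^{-1}D_0\,\varphi. \tag{1}$$

If there is a boundary, with outward normal $\nu$, the domain of $D_t$ consists of the $H^1$-sections with
$$\nu\cdot\psi=i\psi\quad\text{on }\partial M. \tag{2}$$
This is a local elliptic boundary condition, and the adjoint condition is $\nu\cdot\psi=-i\psi$ (cf. [BB]). It is preserved by multiplication with $\varphi$. For a smooth real function $V$, Green's formula gives
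$$\operatorname{Im}\big((D_t+iV)\psi,\psi\big)=\int_MV|\psi|^2+\frac12\int_{\partial M}|\psi|^2. \tag{3}$$
If $V>0$, this formula and its analogue for the adjoint show that $D_t+iV$ is invertible. Bounded perturbations of $D_t$ are therefore Fredholm of index zero.

### 2.2 Construction of the winding number

In dimension three, the inclusion $H^1\hookrightarrow L^2$ belongs to the Schatten class $\mathcal S_4$, and hence so does $(D_t+i)^{-1}$. For $A\in\mathcal S_4$ with eigenvalues $a_l$, the regularized determinant is
$$\det{}_4(1+A)=\prod_l(1+a_l)\,e^{-a_l+a_l^2/2-a_l^3/3}.$$
It is continuous on $\mathcal S_4$ and vanishes exactly when $1+A$ is not invertible [Si, Ch. 9]. It is invariant under conjugation and multiplicative under direct sums.

**Definition 2.1.** Suppose that $D_t+iV$ is invertible for all $t\in[0,1]$. We let $w(g,\varphi,V)\in\mathbb Z$ be the winding number of
$$t\longmapsto\det{}_4\big((D_t+iV)(D_t+i)^{-1}\big)=\det{}_4\big(1+i(V-1)(D_t+i)^{-1}\big)\in\mathbb C\setminus\{0\}.$$

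By (1), this curve is closed. The spinor bundles of nearby metrics can be identified by unitary bundle maps that respect (2). The operators $D_t+iV$, as maps from the common domain to $L^2$, then depend continuously on $(g,\varphi,V)$. Hence $w$ is locally constant where it is defined. It is additive under disjoint unions, and it vanishes if $\varphi$ is constant.

If $M$ is closed, the spectral flow of $(D_t)_{t\in[0,1]}$ equals $\pm\deg\varphi$ by the index theorem [APS, Ge]. The sign depends only on which of the two irreducible Clifford representations is associated with the orientation. We choose it so that the spectral flow is $\deg\varphi$.

**Lemma 2.2.** *Suppose that $w(g,\varphi,V)$ is defined.*

1. *If $V\ge0$, then $w=0$.*
2. *If $M$ is closed and $V\le0$, then $w=\deg\varphi$.*

*Proof.* If $V\ge0$, then by (3) the potentials $(1-s)V+s$ give invertible operators for all $s\in(0,1]$. At $s=1$ the determinant is constant.

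In the second case, we deform $V$ to $-1$ in the same way. Label the eigenvalues of $D_t$ increasingly and continuously as $\lambda_l(t)$, $l\in\mathbb Z$. Then $\lambda_l(1)=\lambda_{l+m}(0)$, where $m=\deg\varphi$ is the spectral flow. The determinant is $\prod_lf(\lambda_l(t))$, with
$$f(\lambda)=\frac{\lambda-i}{\lambda+i}\,e^{-a+a^2/2-a^3/3},\qquad a=\frac{-2i}{\lambda+i}.$$
We have $f(\lambda)=1+O(\lambda^{-4})$, and $f$ has a continuous logarithm $F$ with $F(-\infty)=0$ and $F(+\infty)=2\pi i$. So the logarithm of the determinant changes by
$$\sum_l\big(F(\lambda_{l+m}(0))-F(\lambda_l(0))\big)=2\pi i\,m. \qquad\square$$

## 3 The charge of an initial data set

### 3.1 The twisted Dirac–Witten operator

From now on $\kappa>2$, and $M$ is compact, connected and oriented. If $M$ has a boundary, admissibility is understood to include the condition
$$H+\operatorname{tr}_{\partial M}k>0, \tag{4}$$
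where $H=\operatorname{div}_{\partial M}\nu$. For an initial data set $u$, define
$$\widetilde\nabla^t_X=\nabla^t_X-\frac i2\,k(X)\cdot,\qquad B_t=\sum_le_l\cdot\widetilde\nabla^t_{e_l}=D_t+\frac i2\tau .$$
The curvature of $d+t\theta$ is $-t(1-t)\,\theta\wedge\theta$. Its contribution to the Schrödinger–Lichnerowicz formula is
$$R_t=-t(1-t)\sum_{l<m}e_l\cdot e_m\cdot\otimes\,[\theta(e_l),\theta(e_m)].$$

**Proposition 3.1.** *Put $Q_t=\frac12(\rho-i\,j\cdot)+R_t$. Every $\psi$ in the domain of $B_t$ satisfies*
$$\|B_t\psi\|^2=\|\widetilde\nabla^t\psi\|^2+(Q_t\psi,\psi)+\frac12\int_{\partial M}(H+\operatorname{tr}_{\partial M}k)|\psi|^2. \tag{5}$$

*Proof.* By density, we may assume that $\psi$ is smooth. Tangential Clifford multiplication and the tangential Dirac operator anticommute with $\nu\cdot$. By (2), they do not contribute to boundary terms. The Schrödinger–Lichnerowicz formula and two integrations by parts give
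$$\begin{aligned}\|D_t\psi\|^2&=\|\nabla^t\psi\|^2+\big((\tfrac14\operatorname{scal}+R_t)\psi,\psi\big)+\tfrac12\textstyle\int_{\partial M}H|\psi|^2,\\ \|B_t\psi\|^2&=\|D_t\psi\|^2+\big((\tfrac14\tau^2+\tfrac i2\,d\tau\cdot)\psi,\psi\big)+\tfrac12\textstyle\int_{\partial M}\tau|\psi|^2,\\ \|\widetilde\nabla^t\psi\|^2&=\|\nabla^t\psi\|^2+\big((\tfrac14|k|^2+\tfrac i2\operatorname{div}k\cdot)\psi,\psi\big)+\tfrac12\textstyle\int_{\partial M}k(\nu,\nu)|\psi|^2 .\end{aligned}$$
Add the first two lines and subtract the third. $\square$

The difficulty in estimating $Q_t$ is that $\rho_\varphi-|j_\varphi|$ need not control $R_t$. The two terms have to be compared as endomorphisms.

Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be an orthonormal basis of $\mathfrak{su}(2)$. These matrices are skew-adjoint, anticommute and square to $-1$. Write $\theta=\sum\theta^a\varepsilon_a$ and $p=\sum p^a\varepsilon_a$, and introduce the self-adjoint endomorphisms
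$$v_a=p^a-i\,\theta^a\cdot\ \ \text{of }S,\qquad Y_a=v_a\otimes i\varepsilon_a\ \ \text{of }S\otimes\mathbb C^2 .$$

**Lemma 3.2.** *If $u$ is admissible, then $Q_t\ge\frac{\kappa-2}{4}\sum_aY_a^2$ for all $t\in[0,1]$.*

*Proof.* We have $Y_a^2=(p^a)^2+|\theta^a|^2-2i\,p^a\theta^a\cdot$, and so
$$\tfrac12(\rho_\varphi-i\,j_\varphi\cdot)=\tfrac\kappa4\sum_aY_a^2 .$$
The scalars $p^a$ drop out of commutators. For $a\neq b$ this gives
$$Y_aY_b+Y_bY_a=[\theta^a\cdot,\theta^b\cdot]\otimes\varepsilon_a\varepsilon_b .$$
Expanding $R_t$ in the basis $\varepsilon_a$, we obtain
$$R_t=-t(1-t)\sum_{a<b}(Y_aY_b+Y_bY_a)=t(1-t)\Big(\sum_{a<b}(Y_a-Y_b)^2-2\sum_aY_a^2\Big).$$
Therefore
$$Q_t=\tfrac12\big(\rho-\rho_\varphi-i(j-j_\varphi)\cdot\big)+\big(\tfrac\kappa4-2t(1-t)\big)\sum_aY_a^2+t(1-t)\sum_{a<b}(Y_a-Y_b)^2 .$$
The first summand is non-negative by admissibility, and $2t(1-t)\le\frac12$. $\square$

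**Proposition 3.3.** *Let $u$ be admissible. Suppose that $\partial M\ne\varnothing$, or that $M$ is closed and $\deg\varphi\neq0$, or that $M$ is closed and does not fibre over the circle. Then $B_t$ is invertible for all $t\in[0,1]$.*

*Proof.* As $B_t$ has index zero, it suffices to exclude a solution $\psi\ne0$ of $B_t\psi=0$. By (5) and Lemma 3.2, such a solution satisfies
$$\widetilde\nabla^t\psi=0,\qquad (v_a\otimes1)\psi=0\quad(a=1,2,3).$$
In particular, it has no zeros. By (4) and (5) it vanishes on $\partial M$, so $M$ is closed.

Since $\widetilde\nabla^t$ is a tensor product connection, the rank of the tensor $\psi\in S\otimes\mathbb C^2$ is constant. If the rank is two, then all $v_a$ vanish and hence $\theta=0$. The connection on $\mathbb C^2$ is then trivial, and we may replace $\psi$ by a non-zero component with respect to a constant basis. So we can assume that $\psi$ has rank one.

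Consider the real one-form $\xi(Z)=\langle iZ\cdot\psi,\psi\rangle$. As $\psi$ has rank one and $S$ has rank two, $|\xi|=|\psi|^2>0$. From $\nabla^t_X\psi=\frac i2k(X)\cdot\psi$ we get
$$(\nabla_X\xi)(Z)=-\operatorname{Re}\langle Z\cdot k(X)\cdot\psi,\psi\rangle=k(X,Z)|\psi|^2 .$$
Thus $\xi$ is closed and nowhere zero. By Tischler's theorem [Ti], $M$ fibres over the circle.

Moreover, the equation $i\theta^a\cdot\psi=p^a\psi$ forces each $\theta^a$ to be proportional to $\xi$. So $d\varphi$ has rank at most one everywhere, and $\deg\varphi=0$. This contradicts the assumptions. $\square$

**Definition 3.4.** Whenever all $B_t$ are invertible, we set $n_-(u)=w(g,\varphi,\tau/2)$. If $M$ is closed, we also set $n_+(u)=\deg\varphi-n_-(u)$.

### 3.2 Data with a neck

We compute $n_-$ by the cut-and-paste argument from relative index theory (cf. [Bu]).

**Proposition 3.5.** *Let $u$ be admissible on $M=X\cup([-2,2]\times S^2)\cup Y$, where the neck $[-2,2]\times S^2$ separates $X$ from $Y$ and $\partial M\subset X$. Assume that on the neck $g=dr^2+g_{S^2}$, $k=0$ and $\varphi$ is constant. If $\tau\ge0$ on $X$ and $\tau\le0$ on $Y$, then $n_-(u)$ is defined and*
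$$n_-(u)=\deg(\varphi|_Y)\coloneqq\frac1{2\pi^2}\int_Y\varphi^*\mathrm{vol}_{S^3}.$$

*Proof.* Let $c$ be the value of $\varphi$ on the neck. Let $M'$ be a copy of $M$ with the opposite orientation, equipped with the data $(g,k,c,0)$. These are admissible, because $\rho_\varphi\ge|j_\varphi|$ implies $\rho\ge|j|$.

Parametrize the neck of $M'$ by $-r$. It is then isomorphic to the neck of $M$ as a Riemannian spin manifold, with $Y'$ on the left and $X'$ on the right. Cutting both necks and regluing them crosswise gives
$$Z=Z_X\sqcup Z_Y,\qquad Z_X=X\cup\text{neck}\cup X',\qquad Z_Y=Y'\cup\text{neck}\cup Y .$$

Choose a function $\alpha(r)$ with $|\alpha'|\le\frac12$ that is $0$ near $r=-2$ and $\frac\pi2$ near $r=2$. Define a unitary map $U$ from sections over $M\sqcup M'$ to sections over $Z$. On the two necks it is
$$(\psi_1,\psi_2)\mapsto(\cos\alpha\,\psi_1+\sin\alpha\,\psi_2,\ -\sin\alpha\,\psi_1+\cos\alpha\,\psi_2).$$
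It is the identity on $X$, $X'$ and $Y'$, and minus the identity on $Y$. It respects the domains and commutes with $\tau$ and $\varphi$. Furthermore,
$$U^{-1}D_t^ZU=D_t+E,\qquad E(\psi_1,\psi_2)=\alpha'\,\partial_r\cdot(\psi_2,-\psi_1).$$
The operator $E$ is symmetric, supported on the necks, independent of $t$, and of norm at most $\frac12$. It commutes with $\varphi$.

We claim that $B_t+sE$ is invertible on $M\sqcup M'$ for all $s,t\in[0,1]$. On the necks we have $Q_t=\frac12$, and elsewhere $Q_t\ge0$. If $(B_t+sE)\psi=0$, then (5) yields
$$\tfrac12\int_{\text{necks}}|\psi|^2\le\|B_t\psi\|^2=s^2\|E\psi\|^2\le\tfrac14\int_{\text{necks}}|\psi|^2 .$$
So $\psi$ vanishes on the necks, and $B_t\psi=0$. Then $\psi$ is parallel by (5), and hence zero. This proves the claim.

Since $E$ is symmetric, $D_t+sE+i$ is invertible as well, by the argument following (3). Therefore
$$t\longmapsto\det{}_4\big((B_t+sE)(D_t+sE+i)^{-1}\big)$$
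is a homotopy of closed curves in $\mathbb C\setminus\{0\}$. Comparing $s=0$ with $s=1$ gives
$$w(M)+w(M')=w(Z_X)+w(Z_Y).$$
Here $w(M')=0$, because the map on $M'$ is constant. By Lemma 2.2, $w(Z_X)=0$ and $w(Z_Y)=\deg(\varphi|_Y)$. $\square$

## 4 Realizing the charges

### 4.1 Solutions of the constraint equations

We use the ansatz $k=hg$ with a function $h$. The constraints become
$$\operatorname{scal}+6h^2=\kappa(|\theta|^2+|p|^2),\qquad -2\,dh=\kappa\langle p,\theta\rangle. \tag{6}$$
For $g=dr^2+a(r)^2g_{S^2}$ and $y=a'/a$, we have $\operatorname{scal}=2/a^2-6y^2-4y'$.

A *standard end with parameter $h$* is a cylinder of radius $a=1$ on which $h$ and $\varphi$ are constant and $p=q\varepsilon_2$, where $q>0$ and $\kappa q^2=2+6h^2$. It solves (6).

**Lemma 4.1.** *The equations (6) have smooth solutions of the following four kinds.*

1. *Caps. Given $m\in\mathbb Z$ and a constant $h$ with $|h|$ sufficiently large, there is a solution on an oriented ball, with one standard end, on which $\varphi$ has degree $m$.*
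2. *Bodies. Given a closed three-manifold with finitely many balls removed and a sufficiently large constant $h$, there is a solution with standard ends and constant $\varphi$.*
3. *Transitions. Given $h_1,h_2\in\mathbb R$, there is a solution on a cylinder that joins standard ends with these parameters. The function $h$ is monotone, and $d\varphi$ has rank at most one.*
4. *Exteriors. There is a solution on $\mathbb R\times S^2$ with $h=0$ and constant $\varphi$ that joins a standard end to a Schwarzschild end with $p=0$.*

*Proof.* (1) Only $h^2$ enters, so let $h>0$. In polar coordinates $(r,\omega)$, with $\omega$ in the unit sphere of $\mathfrak{su}(2)$, put
$$\varphi=\cos\chi(r)+\sin\chi(r)\,\omega .$$
Here $\chi=0$ for $r\le1$ and $\chi=\pm m\pi$ for $r\ge2$, with the sign chosen so that the degree is $m$. Then $|\theta|^2=\chi'^2+2\sin^2\chi/a^2$.

Let $p=q(r)\varepsilon_2$, where $q$ is smooth, zero for $r\le2$ and positive for $r>2$. Since $p$ and $\theta$ are nowhere simultaneously non-zero, the second equation in (6) holds. The first one reads
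$$4y'=6h^2+\frac2{a^2}-6y^2-\kappa|\theta|^2-\kappa q^2. \tag{7}$$
For $r\le1$ we take $a=\sinh(hr)/h$, which is the hyperbolic metric. Then $a(1)\ge1$ and $y(1)>0$.

Assume that $6h^2>\kappa(\max\chi'^2+2)$. As long as $a\ge1$ and $r\le2$, equation (7) gives $y'>0$ at any zero of $y$. Hence $y$ stays positive and $a$ increases. Equation (7) also bounds $y$ from above. The solution therefore exists, with $y>0$, on some interval $(0,2+\epsilon]$.

For $r>2$ we have $\theta=0$. There, (7) can be solved for a smooth positive $q$ precisely when
$$4y'<6h^2+\frac2{a^2}-6y^2. \tag{8}$$
Replace $y$ by $\zeta y$, where $\zeta$ is a non-increasing cut-off function that passes from $1$ to $0$ inside $(2,2+\epsilon)$. This does not increase $a$. It preserves (8), because $\zeta'y\le0$ and $\zeta^2\le\zeta\le1$. The metric now ends in a cylinder.

Finally, (8) holds whenever $|y|\le h/2$ and $y'\le h^2$. So we can change the radius of this cylinder to $1$. Redefining $q$ by (7) on the modified part gives a standard end.

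(2) Choose any metric with cylindrical ends of radius $1$. If $6h^2>-\min\operatorname{scal}$, we may take $p=q\varepsilon_2$ with $q>0$ and $\kappa q^2=\operatorname{scal}+6h^2$.

(3) On the cylinder of radius $1$, choose a smooth compactly supported function $\sigma(r)$ with $\kappa\sigma^2<1$ and $\frac\kappa2\int\sigma^2\,dr=|h_2-h_1|$. Put
$$\varphi=\exp\Big(\varepsilon_1\int^r\sigma\Big),\qquad p=\mp\sigma\varepsilon_1+q\varepsilon_2,\qquad h'=\pm\tfrac\kappa2\sigma^2,$$
where $\pm$ is the sign of $h_2-h_1$ and $h$ starts at $h_1$. The second equation in (6) holds. The first one becomes $\kappa q^2=2+6h^2-2\kappa\sigma^2$, which has a smooth positive solution.

(4) Choose a smooth function $q\ge0$ with $\kappa q^2\le2$, such that $\kappa q^2=2$ for $r\le0$ and $q=0$ for $r\ge\epsilon$. Solve (7) with $h=0$ and $\theta=0$, starting from $a=1$ for $r\le0$. If $\epsilon$ is small, then $a(\epsilon)>0$ and $|a'(\epsilon)|<1$. For $r\ge\epsilon$, the equation is $2aa''=1-a'^2$. Its solution is the spatial Schwarzschild metric of mass $\frac12a(1-a'^2)>0$. $\square$

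### 4.2 Main theorem

*Proof of the Main Theorem.* (1) By Proposition 3.3, the functions $n_\pm$ are defined on all of $\mathcal A_d(M)$. They are locally constant because $w$ is. The two vanishing statements follow from Lemma 2.2.

(2) Let $m_++m_-=d$, and fix a sufficiently large $h>0$. Glue the following pieces along their standard ends, in this order:

- a cap of degree $m_+$ with parameter $h$;
- a body with parameter $h$ on $M$ minus two balls;
- a transition from $h$ to $0$;
- the standard cylinder $[-2,2]\times S^2$ with parameter $0$;
- a transition from $0$ to $-h$;
- a cap of degree $m_-$ with parameter $-h$.

Multiplying $\varphi$ from the left by a constant changes neither $\theta$ nor the degree. So the maps on consecutive pieces can be made to agree. The result is a smooth solution of the constraints on $M$.

The transitions do not contribute to the degree, so $\deg\varphi=d$. Let $X$ be the union of the first three pieces and $Y$ the union of the last two. Then $\tau\ge0$ on $X$ and $\tau\le0$ on $Y$. Proposition 3.5 gives $n_-=m_-$, and hence $n_+=m_+$.

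(3) For asymptotically flat data, the coordinate sphere of radius $r$ satisfies
$$H+\operatorname{tr}_{\partial}k=\frac2r+o\Big(\frac1r\Big).$$
So (4) holds for all large $r$, uniformly along any path of data. By Proposition 3.3, $n_-$ is defined for the restriction of the data to the compact region bounded by such a sphere. These regions form a continuous family, so the value does not depend on $r$. It is constant along paths, and it vanishes for $\tau\ge0$ by Lemma 2.2.

To realize a value $m_-$, repeat the construction in (2) with $m_+=d-m_-$, but remove a third ball from the body. At the new end, attach a transition from $h$ to $0$, followed by an exterior. These pieces become part of $X$, and Proposition 3.5 again gives $n_-=m_-$. $\square$

### 4.3 Corollaries and examples

To pass from initial data to spacetimes, we have to connect any two slices.

**Lemma 4.2.** *Any two slices $S_0,S_1$ of a globally hyperbolic spacetime are joined by a smooth family of slices $S_s$ that all contain $S_0\cap S_1$.*

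*Proof.* By Bernal and Sánchez [BS], every slice is the zero set of a Cauchy temporal function. This is a smooth function with past-directed timelike gradient whose level sets are Cauchy surfaces. Let $T_0,T_1$ be such functions for $S_0,S_1$, and put $T_s=(1-s)T_0+sT_1$.

The gradient of $T_s$ is timelike. Along every inextendible future-directed timelike curve, $T_s$ increases strictly from negative to positive values. Hence $S_s=T_s^{-1}(0)$ is a slice. The gradient lines of $T_0$ identify all $S_s$ with $S_0$, smoothly in $s$. $\square$

*Proof of Corollary 1.1.* (1) Choose non-zero integers $m_+,m_-$ with $m_++m_-\ne0$. If $M$ does not fibre over the circle, $m_++m_-=0$ is allowed as well, and then $\varphi$ is null-homotopic by Hopf's theorem. The solutions with $\deg\varphi=m_++m_-$ and $n_\pm=m_\pm$ form a non-empty open and closed set, by the Main Theorem.

By Lemma 4.2, any slice of a development carries data that are joined to the initial data by a path of solutions. It therefore has the same values of $n_\pm$. Since both are non-zero, neither $\tau\ge0$ nor $\tau\le0$ can hold on that slice.

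(2) Take the solution from part (3) of the Main Theorem with $M=S^3$, $d=0$ and $n_-=1$. Let $S$ be an asymptotically parallel slice, given near infinity by a function $f$. Then $f=o(r)$.

Cut off $f$ between radii $r_1$ and $2r_1$, for large $r_1$. Linear interpolation between $f$ and the cut-off function deforms $S$, through asymptotically flat slices, into a slice that agrees with the initial one outside a compact set. Lemma 4.2 joins this slice to the initial one and keeps the common part fixed. Hence $n_-=1$ on $S$, and the mean curvature of $S$ is negative somewhere. $\square$

Conservation of $n_\pm$ uses only admissibility. The conclusion of Corollary 1.1(1) therefore holds in every globally hyperbolic spacetime with a map to $S^3$ whose slices are admissible and have $n_+\ne0\ne n_-$. No field equation for the map or for the remaining matter is needed.

**Example 4.3.** For $\kappa>2$, the metric $-dt^2+\frac{\kappa-2}2\,t^2g_{S^3}$, $t>0$, together with the projection to $S^3$, solves the Einstein–wave map system. It has $(n_+,n_-)=(1,0)$, while its time reverse has $(n_+,n_-)=(0,1)$. So the two cannot be joined through admissible data. The role of the value $\kappa=2$ for such homogeneous models is known in the physics literature (cf. [Pa]).

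For $\kappa\le2$, the data $(g_{S^3},hg_{S^3},\mathrm{id},0)$ have $j=j_\varphi=0$ and
$$2(\rho-\rho_\varphi)=6+6h^2-3\kappa\ge0$$
for every $h\in\mathbb R$. They form a path in $\mathcal A_1(S^3)$ from expanding to contracting data. Hence no functions $n_\pm$ as in part (1) of the Main Theorem exist for $\kappa\le2$.
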